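\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\newcommand{\tm}{\tilde\mu}
\newcommand{\bw}{\bar w}
\newcommand{\bo}{\bar\omega}
\newcommand{\bl}{\bar\ell}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Eventual regularity and asymptotic self-similarity]{Eventual regularity and asymptotic self-similarity for a continuum model of a faceted crystal surface in multiple space dimensions}
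\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t\rho+\rho^2\Delta^2\rho^3=0$ in a bounded domain of $\R^N$ under the degenerate boundary conditions $\rho=\Delta\rho^3=0$. Al Hajj Shehadeh, Kohn and Weare proposed this problem, with $N=1$, for a step train joining two facets of a crystal, and left its existence, uniqueness and asymptotic self-similarity open. We settle these questions for large data and in every dimension. There is a unique global weak solution. After a finite time it is smooth and positive, and its ratio to a time shift of the self-similar solution tends to $1$ uniformly up to the boundary, at the rate predicted by linearization. The main tool is a maximum estimate of De Giorgi type for the Green potential of $1/\rho$, which holds although the equation is of fourth order.
\end{abstract}

\maketitle

\section{Introduction}

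\subsection{Problems and physical motivation}
Throughout, $\Omega\subset\R^N$, $N\geq1$, is a smooth bounded domain and $d(x)=\dist(x,\partial\Omega)$. We consider the problem
\begin{align}
\partial_t\rho+\rho^2\Delta^2\rho^3&=0 &&\text{in }\Omega\times(0,\infty),\label{p1}\\
\rho=\Delta\rho^3&=0 &&\text{on }\partial\Omega\times(0,\infty),\label{p2}\\
\rho(x,0)&=\rho_0(x) &&\text{in }\Omega\label{p3}
\end{align}
under the following hypotheses:
\begin{enumerate}
\item[(H1)] $\rho_0\in L^2(\Omega)$, $\rho_0>0$ a.e., $1/\rho_0\in L^1_{\rm loc}(\Omega)$, and $1/\rho_0=-\Delta u_0$ for some $u_0\in H^1_0(\Omega)$;
\item[(H2)] $u_0\in L^\infty(\Omega)$.
\end{enumerate}
An a.e.\ positive function $\rho_0\in L^2(\Omega)$ satisfies both if $1/\rho_0\in L^p(\Omega)$ for some $p\geq 1$ with $p>N/2$, or if $\rho_0\geq cd^{\beta}$ with $c>0$ and $\beta<3/2$. No smallness is assumed, and $\rho_0$ may have zeros in $\Omega$.

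The problem comes from the step picture of crystal surfaces of Burton, Cabrera and Frank \cite{BCF}. Al Hajj Shehadeh, Kohn and Weare \cite{AKW} considered a monotone train of steps between two facets in the attachment-detachment-limited regime; see also \cite{MN}. They proved that the ordinary differential equations for the discrete slopes have global solutions, and that these are asymptotically self-similar. The formal continuum limit is (\ref{p1})-(\ref{p3}) with $N=1$. There $x$ is the height, $\rho$ is the slope, and the condition $\rho=0$ says that the train ends in facets. In that case our hypotheses hold whenever the initial train has finite energy $\frac12\int\rho_0^2$ and finite width $\int1/\rho_0$. Existence, uniqueness and asymptotic self-similarity for the continuum problem were posed as open questions in \cite{AKW}.

Most later work concerns boundary conditions that do not force the equation to degenerate. For periodic data and $N=1$, Gao, Liu and Lu \cite{GLL} constructed weak solutions that converge to a constant, and Gao, Liu, Lu and Xu \cite{GLLX} applied maximal monotone operators to a second antiderivative of $1/\rho$. Liu and Xu \cite{LX} treated all dimensions, with boundary values of $\rho$ bounded away from zero. They solved the equation $\partial_tu=\Delta(\Delta u)^{-3}$ for a potential of $1/\rho$. The Laplacian of their potential may contain a singular measure carried by $\{\rho=0\}$, and they obtained the weak form of (\ref{p1}) as an inequality. Granero-Belinch\'on and Magliocca \cite{GM} proved positivity and exponential convergence for periodic data close to a constant in the Wiener algebra. For the facet conditions (\ref{p2}), Xu \cite{X} studied solutions of special form in several dimensions. We know of no earlier convergence theorem for (\ref{p1})-(\ref{p3}), even for $N=1$. Nor do we know of a smoothness theorem for large solutions of (\ref{p1}) at large times when $N\geq2$, under any boundary condition.

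The purpose of this paper is to answer the three questions of \cite{AKW} in the multidimensional setting of \cite{LX,X}, and to show that all singularities disappear in finite time.

\subsection{A priori estimates}
We first argue formally. Following \cite{LX}, but with the opposite sign, we put $w=\rho^3$ and introduce the Green potential $u$ of $1/\rho$. Equation (\ref{p1}) says that $\partial_tu+\Delta w$ is harmonic, and by (\ref{p2}) this function vanishes on $\partial\Omega$. Hence
\begin{equation}\label{sys}
\partial_tu=-\Delta w,\qquad -\Delta u=w^{-1/3},\qquad u=w=0\ \text{ on }\partial\Omega .
\end{equation}
This system has the self-similar solution
\begin{equation}\label{ss}
\rho_*(x,t)=(4t)^{-1/4}W(x)^{1/3},\qquad u_*(x,t)=(4t)^{1/4}U(x),
\end{equation}
where
\begin{equation}\label{prof}
-\Delta W=U,\qquad -\Delta U=W^{-1/3},\qquad U=W=0\ \text{ on }\partial\Omega .
\end{equation}
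The profile $W$ is comparable to $d$; see Proposition \ref{pprof}.

The flow (\ref{sys}) contracts the $L^2$ distance between potentials, and it decreases $\io\rho^2$ and $\io(\Delta w)^2$. These known structures \cite{AKW,GLL,GLLX,LX} give convergence to (\ref{ss}) in integral norms. They control $w$ only in $H^2$. This bounds $w/d$ only if $N=1$, and does not bound $w$ itself if $N\geq4$.

Our additional estimate is the following. Let $P(x)\geq0$ satisfy $-\Delta P=K(x)>0$, and set $Z=u-P$. For $p\geq3$, two integrations by parts give
\begin{align}
\frac{1}{p(p-1)}\frac{d}{dt}\io Z_+^p\,dx
&=\io Z_+^{p-2}(\rho^2-K\rho^3)\,dx-(p-2)\io Z_+^{p-3}|\nabla Z|^2\rho^3\,dx\nonumber\\
&\leq\io Z_+^{p-2}K^{-2}\,dx.\label{key}
\end{align}
The right side does not contain $\rho$. Moreover, $K$ needs to be large only where $Z$ becomes positive. If that set is small, we can take $K$ large there and still keep $P$ small. This will serve as a substitute for the maximum principle.

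Let $X=H^2(\Omega)\cap H^1_0(\Omega)$, and let $X_+$ be the cone of its non-negative elements. We write $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1_0$.

\begin{defn}\label{def}
A pair $(u,\rho)$ is a weak solution with initial potential $u_0$ if:
\begin{enumerate}
\item[(D1)] $u\in C([0,\infty);L^2(\Omega))\cap L^\infty_{\rm loc}([0,\infty);H^1_0(\Omega))$, $u(0)=u_0$, $\rho>0$ a.e., and $w=\rho^3\in L^2_{\rm loc}((0,\infty);X)$;
\item[(D2)] $\partial_tu=-\Delta w$ in $\Omega\times(0,\infty)$;
\item[(D3)] for a.e.\ $t$ there is a non-negative Radon measure $\nu$ on $\Omega$ with
$$\mu:=-\Delta u=\frac1\rho+\nu,\qquad \langle\nu,w\rangle=0 .$$
\end{enumerate}
\end{defn}

Since $1/\rho$ and $\nu$ lie between $0$ and $\mu$, both belong to $H^{-1}(\Omega)$. The last condition says that $\nu$ is carried by the zero set of $\rho$, as in \cite{LX}. We often use the standard fact that $\langle f,\varphi\rangle=\int f\varphi$ for all $\varphi\in H^1_0$ when $0\leq f\in L^1_{\rm loc}\cap H^{-1}$.

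\subsection{Main results}
Our first theorem provides the solution.

\begin{thm}\label{t1}
Assume (H1). There is exactly one weak solution with initial potential $u_0$. It satisfies $\rho\in C([0,\infty);L^2(\Omega))$, $\rho(0)=\rho_0$, $\partial_t\rho\in L^2(\Omega\times(t,\infty))$ for each $t>0$, and
\begin{equation}\label{weak}
\int_0^\infty\!\!\io\left(\xi\rho\,\partial_t\rho+\Delta\rho^3\,\Delta(\xi\rho^3)\right)dxdt=0
\quad\text{for all }\xi\in C_c^\infty(\overline\Omega\times(0,\infty)).
\end{equation}
\end{thm}

Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the form $\io(\Delta\varphi)^2$ on $X$ relative to $\io W^{-4/3}\varphi^2$. We shall see that $1=\lambda_1<\lambda_2$. Set
$$\kappa=\frac{1+3\lambda_2}{4}>1 .$$
The main result of the paper is the following.

\begin{thm}\label{t2}
Let $N\geq1$ be arbitrary and assume (H1)-(H2). There are $T>0$, $t_*>-T$ and $C>0$ such that the solution in Theorem \ref{t1} has these properties.
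\begin{enumerate}
\item[(i)] The measure $\nu$ vanishes for $t>T$. The function $\rho$ is a positive $C^\infty$ solution of (\ref{p1}) in $\Omega\times(T,\infty)$, and $\Delta\rho^3\in L^2_{\rm loc}((T,\infty);H^1_0(\Omega))$.
\item[(ii)] For all $t>T$,
\begin{equation}\label{rate}
\sup_{x\in\Omega}\left|\frac{\rho(x,t)}{\rho_*(x,t+t_*)}-1\right|\leq Ct^{-\kappa}.
\end{equation}
\end{enumerate}
\end{thm}

In particular $\rho$ is eventually comparable to $t^{-1/4}d^{1/3}$, and
$$\frac{\rho(x,t)}{\rho_*(x,t)}=1-\frac{t_*}{4t}+O\bigl(t^{-\min\{\kappa,2\}}\bigr)\quad\text{uniformly in }\Omega .$$
Time shifts of $\rho_*$ show that the order $1/t$ is optimal. The exponent $\kappa$ is that of the slowest remaining mode of the linearized equation. Hypothesis (H2) cannot be dropped: for $N\geq7$ and $x_0\in\Omega$, the datum $\rho_0=|x-x_0|^4$ satisfies (H1), but its solution is never bounded below by a positive multiple of $d^{1/3}$ (Remark \ref{rcounter}). We make no claim of smoothness before the time $T$. As a by-product, Remark \ref{rLX} answers the question in \cite{LX} of whether the weak form of (\ref{p1}) holds with equality for the solutions constructed there.

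Results of this type are known for second-order equations. Examples are convergence in relative error for the porous medium equation \cite{AP} and eventual regularity for the parabolic minimal surface equation \cite{BNO}. The comparison principle available for those equations is missing here. We combine (\ref{key}) with the level set iteration of De Giorgi and Stampacchia \cite{KS}. We also use the excess decay method of partial regularity theory; see \cite{E} for its blow-up form, and \cite{AG} for convex functionals of measures. The use of convexity to construct solutions is due, for related problems, to \cite{GLLX,GLL2}, and was suggested in \cite{LX}.

Section 2 contains the proof of Theorem \ref{t1} and a relative energy identity. The maximum estimate is proved in Section 3. In Section 4 we apply it at every scale to obtain a regularity criterion that is valid up to the boundary. Theorem \ref{t2} is proved in Section 5. We write $\|\cdot\|_p$ for $L^p$ norms in the space variable.

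\section{Proof of Theorem \ref{t1} and the relative energy}

We begin with some elementary inequalities. For $v>0$ let
$$h(v)=\tfrac12v^{2/3}+v^{-1/3}-\tfrac32=\frac{(v^{1/3}-1)^2(v^{1/3}+2)}{2v^{1/3}},\qquad k(v)=v+3v^{-1/3}-4 .$$

\begin{lem}\label{lel}
There is an absolute constant $C$ such that:
\begin{enumerate}
\item[(L1)] $\frac12(v^{1/3}-1)^2\leq h(v)\leq(v-1)(1-v^{-1/3})$;
\item[(L2)] $3h(v)\leq k(v)\leq C\left(h(v)+(v-1)^2\right)$;
\item[(L3)] $|v-1|^{2/3}\leq C\left(h(v)^{1/3}+h(v)\right)$;
\item[(L4)] $(v^{-1/3}-1)^2\leq Ch(v)$ for $v\geq\frac12$, and $0\leq v^{-1/3}-1\leq Ch(v)$ for $v<\frac12$;
\item[(L5)] $h(v)=\frac16(v-1)^2+O(|v-1|^3)$ and $k(v)=\frac23(v-1)^2+O(|v-1|^3)$ as $v\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $k-3h$ and $(v-1)(1-v^{-1/3})-h$ equal $v-\frac32v^{2/3}+\frac12\geq0$. The other statements follow from the factorization of $h$, Taylor's formula at $1$, and the behavior at $0$ and $\infty$.
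\end{proof}

The next lemma keeps $u$ in $H^1_0$ although $1/\rho$ is infinite on $\partial\Omega$.

\begin{lem}\label{larc}
If $\varphi\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and $\inf_\Omega\varphi/d>0$, then
$$-\io\varphi^{-1/3}\Delta\varphi\,dx\leq C(\Omega)\left(1+\|\Delta\varphi\|_2^2\right).$$
\end{lem}

\begin{proof}
With $s_i=\varphi^{-1/3}\partial_i\varphi$ we have
$$-\varphi^{-1/3}\partial_i^2\varphi+\partial_i\arctan s_i
=\frac{s_i^2}{1+s_i^2}\left(-\varphi^{-1/3}\partial_i^2\varphi-\tfrac13\varphi^{-2/3}\right)\leq\tfrac34(\partial_i^2\varphi)^2 .$$
Sum over $i$, integrate over $\{d>\delta\}$, and let $\delta\to0$. The boundary terms are bounded because $\arctan$ is bounded, and $\|D^2\varphi\|_2\leq C\|\Delta\varphi\|_2$.
\end{proof}

\begin{prop}\label{pbasic}
Any two weak solutions satisfy
\begin{equation}\label{contr}
\frac{d}{dt}\|u_1-u_2\|_2^2+6\|\rho_1-\rho_2\|_2^2\leq0 .
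\end{equation}
Every weak solution has $\partial_t\rho\in L^2(\Omega\times(t,\infty))$ for $t>0$, and for a.e.\ $t$
\begin{equation}\label{chain}
\frac{d}{dt}\,\frac12\io\eta\rho^2\,dx=-\io\Delta w\,\Delta(\eta w)\,dx\quad\text{for all }\eta\in C^2(\overline\Omega).
\end{equation}
\end{prop}

\begin{proof}
By (D3), $\langle\nu_1-\nu_2,w_1-w_2\rangle\leq0$. Therefore
$$\frac12\frac{d}{dt}\|u_1-u_2\|_2^2=\langle\mu_1-\mu_2,w_1-w_2\rangle\leq\io(\rho_1^{-1}-\rho_2^{-1})(\rho_1^3-\rho_2^3)\,dx .$$
As in \cite{LX}, the integrand is at most $-3(\rho_1-\rho_2)^2$. This proves (\ref{contr}). Apply it to a solution and its time translates, starting from a time where $u$ is differentiable in $L^2$. This bounds the difference quotients of $\rho$ and gives the assertion on $\partial_t\rho$.

Let $\eta\geq0$ and $e(t)=\frac12\io\eta\rho^2dx$, a locally absolutely continuous function on $(0,\infty)$. We use Young's inequality in the form
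\begin{equation}\label{young}
\tfrac12\rho^2+\frac{\varphi}{\rho}-\tfrac32\varphi^{2/3}\geq\tfrac12(\rho-\varphi^{1/3})^2\geq 0\qquad(\rho>0,\ \varphi\geq0),
\end{equation}
which follows from (L1). If (D3) holds at the times $s$ and $t$, it gives
$$e(s)\geq3e(t)-\langle\mu(s),\eta w(t)\rangle,\qquad\text{while}\qquad \langle\mu(t),\eta w(t)\rangle=2e(t).$$
Hence $e(s)-e(t)\geq\io(u(s)-u(t))\Delta(\eta w(t))\,dx$. Divide by $s-t$ and let $s\to t$ from both sides. This gives (\ref{chain}) for $\eta$ and a.e.\ $t$. Linearity and the separability of $C^2(\overline\Omega)$ complete the proof.
\end{proof}

\begin{rem}\label{rLX}
For the solutions of \cite{LX}, with the sign of $u$ reversed, one also has $\partial_t\rho\in L^2$ and $u(s)-u(t)\in H^1_0$. If $0\leq\eta\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then $\eta w\in X$, and the singular measure annihilates $\eta w$. The argument above thus gives (\ref{chain}) for such $\eta$. By taking differences it holds for all $\eta$ that vanish on $\partial\Omega$. So the inequality in \cite[Theorem 1.2]{LX} is an equality.
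\end{rem}

To construct solutions, define on $L^2(\Omega)$
\begin{equation}\label{E}
E(u)=\sup_{\varphi\in X_+}\io\left(u\Delta\varphi+\tfrac32\varphi^{2/3}\right)dx\geq0 .
\end{equation}
This is the Legendre transform of the functional that equals $-\frac32\io\varphi^{2/3}$ at $\Delta\varphi$, $\varphi\in X_+$, and $+\infty$ elsewhere. The latter is convex and lower semicontinuous, since $\Delta:X\to L^2$ is an isomorphism. Hence $f\in\partial E(u)$ if and only if $f=\Delta w$ for a maximizer $w$ in (\ref{E}). Compare $w$ with $w+\delta\varphi$, using monotone convergence, and with $(1\pm\delta)w$. We find that $w>0$ a.e.\ and
\begin{equation}\label{EL}
\io w^{-1/3}\varphi\,dx\leq-\io u\Delta\varphi\,dx\quad\text{for all }\varphi\in X_+,\quad\text{with equality for }\varphi=w.
\end{equation}
In particular $E(u)=\frac12\io w^{2/3}$.

\begin{proof}[Proof of Theorem \ref{t1}]
By (\ref{young}), $E(u_0)\leq\frac12\|\rho_0\|_2^2$. The theory of gradient flows of convex functionals \cite[Chapter III]{B} gives $u\in C([0,\infty);L^2)$ with $u(0)=u_0$ and $-\partial_tu\in\partial E(u)$ a.e. Moreover,
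\begin{equation}\label{gf}
\|\partial_tu\|_2\ \text{ is nonincreasing},\qquad E(u(t))+\int_0^t\|\partial_tu\|_2^2\,ds=E(u_0).
\end{equation}
So $\partial_tu=-\Delta w$, where $w(t)\in X_+$ satisfies (\ref{EL}). Put $\rho=w^{1/3}$.

We show that $u(t)\in H^1_0$. Let $S_\delta$ be the Dirichlet heat semigroup and $N_\delta(u)=\delta^{-1}\io u(u-S_\delta u)\,dx$. As $\delta\downarrow0$, $N_\delta(u)$ increases to $\|\nabla u\|_2^2$ if $u\in H_0^1$, and to $\infty$ otherwise. By (\ref{EL}), the concavity of $s^{2/3}$ and Lemma \ref{larc},
\begin{align*}
\frac12\frac{d}{dt}N_\delta(u)&=\frac1\delta\io u\,\Delta(S_\delta w-w)\,dx\leq\frac1\delta\io w^{-1/3}(w-S_\delta w)\,dx\\
&\leq\frac{3}{2\delta}\io\left(w^{2/3}-(S_\delta w)^{2/3}\right)dx\\
&=-\frac1\delta\int_0^\delta\!\!\io(S_sw)^{-1/3}\Delta S_sw\,dxds\leq C\left(1+\|\Delta w\|_2^2\right).
\end{align*}
Thus $\|\nabla u(t)\|_2^2\leq\|\nabla u_0\|_2^2+C(t+E(u_0))$, and (\ref{EL}) becomes (D3). We have found a weak solution. Proposition \ref{pbasic} gives uniqueness, the bound on $\partial_t\rho$, and (\ref{weak}).

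It remains to check the initial condition. For $0\leq\varphi\in C_c^\infty(\Omega)$ let $e_\varphi(\rho)$ be the integral of the left side of (\ref{young}). We have $\|\rho(t)\|_2\leq\|\rho_0\|_2$ and $\io\varphi/\rho(t)\leq-\io u(t)\Delta\varphi$ for a.e.\ $t$. The last integral tends to $\io\varphi/\rho_0$ as $t\to0$. So (\ref{young}), applied to $\rho(t)$ and to $\rho_0$, yields
$$\limsup_{t\to0}\|\rho(t)-\rho_0\|_2^2\leq8e_\varphi(\rho_0).$$
Let $\varphi\to\rho_0^3$ in $L^1(dx/\rho_0)$ and a.e. By Fatou's lemma $e_\varphi(\rho_0)\to0$.
\end{proof}

Problem (\ref{prof}) was studied in \cite{AKW} for $N=1$; for higher dimensions see \cite{GPW,X}. We include a short proof of the facts we need.

\begin{prop}\label{pprof}
Problem (\ref{prof}) has exactly one solution with $W\in C^2(\overline\Omega)$, $\inf W/d>0$ and $U\in H^1_0(\Omega)$. It satisfies $U\geq0$, and $1=\lambda_1<\lambda_2$.
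\end{prop}

\begin{proof}
Let $U$ minimize $E(u)+\frac12\|u\|_2^2$. Then $-U=\Delta W$, where $(U,W)$ satisfies (\ref{EL}). Taking $-\Delta\varphi\geq0$ in (\ref{EL}) shows that $U\geq0$. As $W\not\equiv0$, Hopf's lemma gives $W\geq cd$. If $\varphi\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, we may therefore insert $W\pm\delta\varphi$ in (\ref{EL}), and we get $-\io U\Delta\varphi=\io W^{-1/3}\varphi$. By Hardy's inequality $W^{-1/3}\in W^{-1,p}$ for all $1<p<\infty$. Hence $U\in W^{1,p}_0$ for these $p$, and $W\in C^2(\overline\Omega)$ by Schauder's estimates. Each solution in the stated class yields a weak solution (\ref{ss}) with initial potential $0$, so uniqueness follows from (\ref{contr}).

By Hardy's inequality, $X$ embeds compactly in $L^2(W^{-4/3}dx)$. The solution operator $\varphi\mapsto(-\Delta)^{-2}(W^{-4/3}\varphi)$ on this space is compact, self-adjoint and positivity improving. So the first eigenvalue is simple, and it is the only one with a positive eigenfunction. The function $W$ is a positive eigenfunction with eigenvalue $1$.
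\end{proof}

By a \emph{model} we mean a time shift of (\ref{ss}):
$$\tu=aU,\quad \tilde\rho=a^{-1}W^{1/3},\quad\tw=a^{-3}W,\quad\tm=aW^{-1/3},\qquad a(t)=(4(t+s))^{1/4}.$$
Note that $a'=a^{-3}$ and $\partial_t\tu\geq0$. Given a weak solution and a model, we put $\omega=w-\tw$ and $v=w/\tw$. We define two non-negative measures on $\Omega$ by
\begin{align}
H&=\tfrac12\rho^2-\tfrac32\tilde\rho^2+\tw\mu=\tw^{2/3}h(v)+\tw\nu,\label{H}\\
R&=\tm\omega+3\tw(\mu-\tm)=\tw^{2/3}k(v)+3\tw\nu.\label{Rm}
\end{align}
By (L2), $R\geq3H$. We write $\cH_s(t)$ for the total mass of $H$ when the shift is $s$.

\begin{prop}\label{prel}
For $\eta\in C^2(\overline\Omega)$ the function $\io\eta\,dH$ is locally absolutely continuous for $t>\max\{0,-s\}$, and
\begin{equation}\label{rel}
\frac{d}{dt}\io\eta\,dH=-\io\Delta\omega\,\Delta(\eta\omega)\,dx-\frac{a'}{a}\io\eta\,dR .
\end{equation}
\end{prop}

\begin{proof}
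We have $\io\eta\,dH=\io\left(\frac12\eta\rho^2-\frac32\eta\tilde\rho^2-u\Delta(\eta\tw)\right)dx$, and we use this formula to define the left side for every $t$. By (\ref{chain}) and (D2), its derivative is
$$-\io\Delta w\,\Delta(\eta\omega)\,dx+\langle\mu-\tm,\eta\,\partial_t\tw\rangle .$$
Now $\partial_t\tw=-3(a'/a)\tw$, and $\io\Delta\tw\,\Delta(\eta\omega)\,dx=(a'/a)\io\tm\eta\omega\,dx$ by (\ref{prof}).
\end{proof}

\section{A maximum estimate}

We need the estimate both in $\Omega$ and at small scales, so we first describe the rescaling. In this section and the next, constants depend only on $\Omega$ and on the parameters indicated.

Extend $W$ to a $C^2$ function on $\R^N$ that is negative outside $\overline\Omega$. Fix a small $r_0\in(0,\frac14)$. For $x_0\in\Omega$ and $0<r\leq r_0$ put
$$\sigma=r+d(x_0),\qquad\tau=r^4\sigma^{-4/3}\leq r^{8/3}.$$
For $t_0>\tau$ the substitution
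\begin{equation}\label{scale}
u\mapsto r^{-2}\sigma^{1/3}u(x_0+ry,t_0+\tau t),\qquad w\mapsto\sigma^{-1}w(x_0+ry,t_0+\tau t)
\end{equation}
preserves (D2), (D3) and (\ref{rel}), with $\Omega$ replaced by $D=(\Omega-x_0)/r$. We keep the same letters for the rescaled objects. Set
$$D_b=D\cap B_b(0),\qquad Q_b=D_b\times(-b,0),\qquad\ell(y)=\sigma^{-1}W(x_0+ry).$$
Then $D_1=B_1\cap\{\ell>0\}$, and uniformly in $x_0$ and $r$,
\begin{equation}\label{geo}
\begin{gathered}
|\ell|+|\nabla\ell|\leq C,\qquad|D^2\ell|\leq Cr\qquad\text{in }B_1,\\
c\leq\frac{\ell}{\min\{1,\dist(\cdot,\partial D)\}}\leq C,\qquad\ell+|\nabla\ell|\geq c\qquad\text{in }D_1.
\end{gathered}
\end{equation}
Indeed, $W$ is comparable to $d$, $|\nabla W|\geq c$ near $\partial\Omega$, and $\sigma$ is comparable to $r+d(x)$ on $B_r(x_0)\cap\Omega$. Hardy's inequality and the estimate $\|D^2\varphi\|_2\leq C\|\Delta\varphi\|_2$ on $X$ are invariant under dilations. So functions $\varphi\in H^1_0(D)$ supported in $\overline{B_1}$ satisfy
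\begin{equation}\label{hardy}
\|\varphi/\ell\|_2\leq C\|\nabla\varphi\|_2,\qquad\|\varphi\|_{H^2}\leq C\|\Delta\varphi\|_2 .
\end{equation}
In particular $\ell^{-4/3}\in H^{-1}(D_1)$.

\begin{lem}\label{lgreen}
Let $O\subset D_{7/8}$ be open, and let $G$ be the Green operator of $-\Delta$ in $O$.
\begin{enumerate}
\item[(G1)] If $b<b'\leq1$ and $\zeta\in H^1(D_{b'})$ vanishes on $\partial D\cap B_{b'}$, then in $D_b$
$$|\zeta/\ell|+\ell^{1/3}|\nabla(\zeta/\ell)|\leq C(b,b')\left(\|\Delta\zeta\|_{L^{3N}(D_{b'})}+\|\zeta\|_{L^2(D_{b'})}\right).$$
\item[(G2)] $|Gf|\leq C\|f\|_{3N}\,\ell$ in $O$.
\item[(G3)] $0\leq G(\ell^{-4/3}\one_S)\leq C_0|S|^{1/(9N)}$ for measurable $S\subset O$.
\item[(G4)] If $Z\in H^1(O)$, $Z_+\in H^1_0(O)$ and $-\Delta Z\leq L\ell^{-4/3}$, then $Z\leq C_0L|\{Z>0\}|^{1/(9N)}$.
\end{enumerate}
Statements (G3) and (G4) also hold for $O=\Omega$ and $\ell=W$.
\end{lem}

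\begin{proof}
The domains $D$ are uniformly smooth. Local $W^{2,3N}$ estimates \cite[Chapter 9]{GT} therefore bound the $C^{1,2/3}$ norm $A$ of $\zeta$ on an intermediate set $D_{b''}$ by the right side in (G1). This suffices away from $\partial D$. Let $y\in D_b$ be at a small distance $\delta$ from its nearest point $\bar y\in\partial D$. Then $\nabla\zeta(\bar y)=\gamma\nabla\ell(\bar y)$ with $|\gamma|\leq CA$. At $y$, the function $\zeta-\gamma\ell$ is $O(A\delta^{5/3})$ and its gradient is $O(A\delta^{2/3})$. This gives (G1). Applying (G1) to the Green potential of $|f|\one_O$ in $D_1$ gives (G2).

By (\ref{geo}), $-\Delta\ell^{1/2}\geq c\ell^{-3/2}-C$. Hence $G(\ell^{-3/2})\leq C(\ell^{1/2}+G1)\leq C$. Also $G\one_S\leq C|S|^{1/N}$. Now (G3) follows from
$$\ell^{-4/3}\one_S\leq\delta^{-4/3}\one_S+\delta^{1/6}\ell^{-3/2},\qquad\delta=|S|^{2/(3N)}.$$
For (G4), let $P=LG(\ell^{-4/3}\one_{\{Z>0\}})$. Testing the inequality for $Z-P$ with $(Z-P)_+$ gives $Z\leq P$. The last two arguments apply equally in $\Omega$.
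\end{proof}

\begin{prop}\label{pmax}
Let $(u,\rho)$ be a weak solution, $L\geq1$, and $0<t_2-t_1\leq1$. Suppose either that $O=\Omega$ and $\ell=W$, or that the solution is rescaled by (\ref{scale}) and $O=D_{3/4}$. Let $Y\in W^{1,1}(t_1,t_2;L^2(O))$ satisfy
$$Y(t_1)\leq0,\qquad\int_{t_1}^{t_2}\|\partial_tY\|_2\,dt\leq L .$$
In the rescaled case assume also that $Y\leq0$ outside $B_{5/8}$. Suppose that, for a.e.\ $t$, we have $Y\in H^1(O)$, $Y_+\in H^1_0(O)$, and
\begin{equation}\label{sub}
-\Delta Y\leq\mu+L\ell^{-4/3},\qquad Y_+\,(\partial_tY+\Delta w)\leq L\ell^{-4/3}w .
\end{equation}
Then $M=\sup_{t_1\leq t\leq t_2}Y(\cdot,t)$ satisfies
$$M\leq C(L)\,|\{M>0\}|^{1/(36N+1)}\quad\text{a.e.\ in }O.$$
\end{prop}

\begin{proof}
We use the representative of $Y$ that is absolutely continuous in $t$ at a.e.\ point of $O$. Let $p=36N$ and $F(b)=|\{M>b\}|$. We claim that
\begin{equation}\label{stamp}
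F(b+2\delta)\leq C\delta^{-p-1}F(b)^2\qquad(b\geq0,\ \delta>0).
\end{equation}
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, a nonincreasing function with this property vanishes at $C'F(0)^{1/(p+1)}$. This is the assertion.

To prove (\ref{stamp}) we may assume $F(b)>0$. Put
$$S=\{M>b\},\qquad K=\frac{\delta}{C_0F(b)^{4/p}},\qquad P=K\,G(\ell^{-4/3}\one_S),\qquad Z=Y-b-P .$$
If $K<4L$, then $\delta^{p/2}\leq CF(b)^2$ and $\delta\leq C$, so (\ref{stamp}) is trivial. Let $K\geq4L$. The function $P$ does not depend on $t$, and $0\leq P\leq\delta$ by (G3). Hence $Z_+\in H^1_0(O)$, and $\{Z(t)>0\}\subset S$ at all times.

For $n\geq1$ let $g$ vanish on $(-\infty,0]$ and satisfy $g''(s)=p(p-1)\min\{s_+,n\}^{p-2}$. Then $g''$ is bounded, Lipschitz and nondecreasing, and $g'(s)\leq s_+g''(s)$. For $0\leq\varphi\in C_c^\infty(O)$, the sign of $g'''$ and (\ref{sub}) give
\begin{align*}
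\int_O\nabla g'(Z)\cdot\nabla\varphi&\leq\int_O\nabla Z\cdot\nabla\left(g''(Z)\varphi\right)\\
&\leq\|g''\|_\infty\langle\nu,\varphi\rangle+\int_O\left(\rho^{-1}-(K-L)\ell^{-4/3}\right)g''(Z)\varphi .
\end{align*}
The first and last members are continuous in $\varphi\in H^1_0(O)$, because $\nu$, $\rho^{-1}$ and $\ell^{-4/3}$ are non-negative elements of $H^{-1}(O)$. So we may take $\varphi=\chi w$. Here $\chi=1$ if $O=\Omega$; otherwise $\chi\in C_c^\infty(B_{3/4})$, $0\leq\chi\leq1$, and $\chi=1$ on $B_{5/8}$. By (D3), $\langle\nu,\chi w\rangle=0$. Thus
$$-\int_Og'(Z)\Delta w\leq\int_O\left(\rho^2-(K-L)\ell^{-4/3}\rho^3\right)g''(Z).$$
Since $0\leq g'(Z)\leq Y_+g''(Z)$, the second inequality in (\ref{sub}) now yields
\begin{align*}
\frac{d}{dt}\int_Og(Z)&\leq\int_O\left(\rho^2-(K-2L)\ell^{-4/3}\rho^3\right)g''(Z)\\
&\leq CK^{-2}\int_Og''(Z)\leq CK^{-2}\Bigl(\int_Og(Z)\Bigr)^{1-2/p}.
\end{align*}
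We used $\ell\leq C$ and $g(s)\geq\min\{s_+,n\}^p$. Integrate from $t_1$ and let $n\to\infty$ to obtain
$$\sup_t\int_OZ_+^p\leq CK^{-p}.$$
On $\{M>b+2\delta\}$ the function $Z$ starts at or below $0$ and later exceeds $\delta$. Consequently
$$\delta^{p/2+1}F(b+2\delta)\leq C\int_{t_1}^{t_2}\!\!\int_OZ_+^{p/2}|\partial_tY|\leq CK^{-p/2}=C\delta^{-p/2}F(b)^2 .$$
This is (\ref{stamp}).
\end{proof}

\section{A regularity criterion}

Our aim is to show that a solution close to a model is close to some model at every smaller scale. We need two linear facts.

Let $\omega\in H^2_{\rm loc}$ vanish on the boundary of a smooth domain, let $0\leq\xi\leq1$ be a smooth cutoff function, and let $j\geq2$. Then
\begin{equation}\label{cut}
\int\Delta\omega\,\Delta(\xi^{2j}\omega)\geq\tfrac12\|\Delta(\xi^j\omega)\|_2^2-C(\xi,j)\|\xi^{j-2}\omega\|_2^2 .
\end{equation}
Indeed, both $\Delta(\xi^j\omega)$ and $\xi^{-j}\Delta(\xi^{2j}\omega)$ differ from $\xi^j\Delta\omega$ by at most $C(\xi^{j-1}|\nabla\omega|+\xi^{j-2}|\omega|)$. An integration by parts gives $\|\xi^{j-1}\nabla\omega\|_2\leq\delta\|\xi^j\Delta\omega\|_2+C_\delta\|\xi^{j-2}\omega\|_2$ for each $\delta>0$, and (\ref{cut}) follows.

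By (\ref{geo}), the functions $\ell$ converge in $C^2(\overline{B_1})$ to affine functions $\bl$ along subsequences as $r\to0$. The set $\Pi=\{\bl>0\}$ is a half-space or $\R^N$, its closure contains $0$, and $c\leq\bl+|\nabla\bl|\leq C$ in $\Pi\cap B_1$.

\begin{lem}\label{llin}
Let $\bl$ be such a limit, $\alpha\in[1,2]$, $\bw=\alpha^{-3}\bl$, and $m=\frac13\bw^{-4/3}$. Suppose that $\bo\in L^2(-\frac12,0;H^2(\Pi\cap B_{1/2}))$ has norm at most $1$, vanishes on $\partial\Pi$, and satisfies
\begin{equation}\label{lin}
\frac{d}{dt}\int_\Pi m\bo\varphi+\int_\Pi\Delta\bo\,\Delta\varphi=0
\end{equation}
for all $\varphi\in H^2(\Pi)\cap H^1_0(\Pi)$ supported in $B_{1/2}$. Then the $C^{1/2}$ norm of $\bo/\bw$ on $(\Pi\cap B_{1/32})\times(-\frac14,0)$ is at most $C$.
\end{lem}

\begin{proof}
Choose coordinates in which $\bl$ depends only on $y_N$. The equation is invariant under translations in $t$ and $y'=(y_1,\dots,y_{N-1})$. After mollifying in these variables we may differentiate in them freely. Let $\xi(y,t)$ be a cutoff function that vanishes near $|y|=\frac12$ and $t=-\frac12$. Test (\ref{lin}) with $\xi^8\bo$, and use (\ref{cut}) and $m\geq c$. We get
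\begin{equation}\label{lc}
\iint|\Delta(\xi^4\bo)|^2\leq C\iint m\xi^4\bo^2 .
\end{equation}
The same holds for the derivatives of $\bo$ in $(y',t)$. For $i<N$, Hardy's inequality gives $\iint m\xi^4(\partial_i\bo)^2\leq C$. Testing (\ref{lin}) with $\xi^4\partial_t\bo$ and using (\ref{lc}) for $\partial_t\bo$, we find
$$\iint m\xi^4(\partial_t\bo)^2=-\iint\Delta\bo\,\Delta(\xi^4\partial_t\bo)\leq C\Bigl(\iint m\xi^4(\partial_t\bo)^2\Bigr)^{1/2}.$$
Thus, by (\ref{lc}), the first derivatives in $(y',t)$ are bounded in $L^2_tH^2_y$ on smaller cylinders. By induction so are all derivatives in these variables. Hence $\bo$ is locally a Lipschitz function of $(y',t)$ with values in $H^2_{y_N}\subset C^{1,1/2}_{y_N}$. So $\bo$ and $\partial_N\bo$ are bounded in $C^{1/2}$ for $|y|<\frac14$, $t>-\frac14$.

If $\dist(0,\partial\Pi)>\frac1{16}$, then $\bl\geq c$ in $B_{1/32}$ and we are done. Otherwise $|\nabla\bl|\geq c$, and $\bo/\bl$ is the mean of $\partial_N\bo/\partial_N\bl$ over the normal segment to $\partial\Pi$.
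\end{proof}

A \emph{frame} consists of a weak solution, parameters $x_0,t_0,r$ as in (\ref{scale}), and a number $\alpha>0$. To it we attach the model with $a(t_0)=\alpha$. In the rescaled variables,
$$\tw=a^{-3}\ell,\qquad\tm=a\ell^{-1/3},\qquad a(t)=(\alpha^4+4\tau t)^{1/4}.$$
For $\alpha\in[1,2]$ we have $\frac12\leq a\leq2$ on $[-1,0]$. The \emph{excess} of the frame is
$$\Bigl(\int_{-1}^0H(t)(D_1)\,dt\Bigr)^{1/2},$$
computed in the rescaled variables. We call the frame \emph{admissible} if, in these variables:
\begin{enumerate}
\item[(A1)] $H(t)(D_1)\leq1$ for a.e.\ $t\in(-1,0)$;
\item[(A2)] $|u-\tu-q|\leq1$ a.e.\ in $Q_1$ for some time-independent harmonic function $q\in H^1(D_1)$.
\end{enumerate}

\begin{prop}\label{pdecay}
There are $\theta\in(0,\frac1{64})$ and $C_1,\ep_0,r_1>0$ with the following property. Suppose that an admissible frame has $r\leq r_1$, $\alpha\in[1,2]$, and excess at most $\ep\in(0,\ep_0]$. Then there is $\hat\alpha$ with $|\hat\alpha-\alpha|\leq C_1\ep$ such that the frame obtained by replacing $(r,\alpha)$ with $(\theta r,\hat\alpha)$ is admissible and has excess at most $\ep/2$.
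\end{prop}

\begin{proof}
The constants $C_1$ and $\theta$ are specified in Steps 4 and 5. If no $\ep_0,r_1$ work for them, there is a sequence of frames violating the assertion with $\ep\to0$ and $r\to0$. We omit the index, and $o(1)$ refers to this sequence. Constants denoted by $C$ depend neither on the sequence nor on $\theta$.

\smallskip\noindent\emph{Step 1. Energy bounds.}
Take $\xi\in C_c^\infty(B_1)$ with $0\leq\xi\leq 1$ and $\xi=1$ on $B_{7/8}$. By (L3), H\"older's inequality and (A1),
$$\Bigl(\int_{D_1}|\omega|^{2/3}\Bigr)^3\leq CH(D_1).$$
Choose $p>2$ with $H^1_0(B_1)\subset L^p$. Define $\beta\in(0,1)$ by $\frac12=\frac\beta p+\frac32(1-\beta)$, and take $j$ with $j-2\geq\beta j$. By H\"older's inequality and (\ref{hardy}),
$$\|\xi^{j-2}\omega\|_2^2\leq C\|\Delta(\xi^j\omega)\|_2^{2\beta}H(D_1)^{1-\beta}.$$
Hence (\ref{rel}), (\ref{cut}) and $R\geq0$ give
$$\frac{d}{dt}\int\xi^{2j}dH+\tfrac14\|\Delta(\xi^j\omega)\|_2^2\leq CH(D_1).$$
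Multiply by $t+1$ and integrate. With $O=D_{7/8}$ we obtain
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{-7/8<t<0}H(t)(O)+\int_{-7/8}^0\left(\|\omega\|_{H^2(O)}^2+\|\omega/\ell\|_{L^2(O)}^2+R(O)\right)dt\leq C\ep^2 .
\end{equation}
The last two terms are estimated by (\ref{hardy}) and (L2).

\smallskip\noindent\emph{Step 2. Compactness of the potentials.}
Fix $t_1\in(-\frac78,-\frac34)$ at which (D3) and the bound on $H$ in (\ref{en}) hold. Let $q_1$ be the harmonic function in $O$ for which $V=u-\tu-q_1$ satisfies $V(t_1)\in H^1_0(O)$. By (A2) and the maximum principle, $|q_1-q|\leq1$. Thus
$$|V|\leq2,\qquad\partial_tV=-\Delta\omega,\qquad-\Delta V=\mu-\tm,$$
and $V(t)$ vanishes on $\partial D\cap B_{7/8}$.

Split $\mu-\tm=f_1+f_2$, where
$$f_1=\tm(v^{-1/3}-1)\one_{\{v\geq1/2\}},\qquad f_2=\tm(v^{-1/3}-1)\one_{\{v<1/2\}}+\nu\geq0 .$$
By (L4) and (\ref{en}), for a.e.\ $t\in(-\frac78,0)$ and for $t=t_1$,
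$$|f_1|\leq C\ell^{-1/3},\qquad\int_O\ell^{4/3}f_1^2\leq C\ep^2,\qquad\int_O\ell\,df_2\leq C\ep^2 .$$
Write $V=Gf_1+Gf_2+V_0$, with $G$ the Green operator of $O$. The function $V_0$ is harmonic and $|V_0|\leq2$. By (\ref{hardy}) and (G3), $\|\nabla Gf_1\|_2\leq C\ep$ and $|Gf_1|\leq C$. Therefore $0\leq Gf_2\leq C$. For bounded $\varphi\geq0$, (G2) gives
$$\int_O\varphi\,Gf_2=\langle f_2,G\varphi\rangle\leq C\ep^2\|\varphi\|_{3N}.$$
The choice $\varphi=1$ shows that $\|Gf_2\|_{3N}=o(1)$. The choice $\varphi=Gf_2$ then shows that $\|Gf_2\|_2=o(\ep)$, uniformly in $t$.

Since $V_0(t_1)=0$, we have $\|V(t_1)\|_2\leq C\ep$. Integrating $\partial_tV=-\Delta\omega$ gives
\begin{equation}\label{supV}
\Bigl\|\sup_{t_1\leq t\leq0}|V|\Bigr\|_{L^2(O)}\leq C\ep .
\end{equation}
So $\|V_0(t)\|_2\leq C\ep$. As $V_0$ vanishes on $\partial D\cap B_{7/8}$, Caccioppoli's inequality bounds $V_0/\ep$ in $H^1(D_{3/4})$. Thus $V/\ep$, extended by zero, lies within $o(1)$ in $L^2(B_{3/4})$ of a bounded subset of $H^1(B_{3/4})$, uniformly in $t$. It is also equicontinuous in time by (\ref{en}). Along a subsequence,
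\begin{equation}\label{strong}
V/\ep\to\bar V\quad\text{strongly in }L^2\left(B_{3/4}\times(-\tfrac34,0)\right).
\end{equation}

\smallskip\noindent\emph{Step 3. Uniform smallness.}
We claim that
\begin{equation}\label{unif}
\|V\|_{L^\infty(Q_{1/2})}=o(1).
\end{equation}
At time $t_1$ the function $V$ may have narrow peaks of height of order one. To show that they disappear, we use a barrier that descends at each point at a speed comparable to $w/\ell$.

Let $\zeta=\int_{t_1}^t\omega\,ds$ and $\psi=\zeta/\ell$. Then $-\Delta\zeta=V(t)-V(t_1)$ is bounded by $4$, and both $\zeta$ and $\Delta\zeta$ are $O(\ep)$ in $L^2(O)$. By (G1) and the identity $\ell\Delta\psi=\Delta\zeta-2\nabla\ell\cdot\nabla\psi-\psi\Delta\ell$,
$$|\psi|+\ell^{1/3}|\nabla\psi|=o(1),\qquad|\Delta\psi|\leq C\ell^{-4/3}\qquad\text{uniformly in }D_{3/4}\times[t_1,0].$$
Choose a smooth $\phi(y)\geq0$ with $\phi=0$ in $B_{1/2}$ and $\phi=2$ outside $B_{5/8}$. On $D_{3/4}\times[t_1,0]$ put
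$$Y=V+64\left(\psi-\sup|\psi|\right)-\phi-8\left(t_1+\tfrac14-t\right)_+-\ep^{1/2}.$$
Then $Y\leq V-\ep^{1/2}\leq2$. Also $Y\leq0$ at $t=t_1$ and outside $B_{5/8}$, and $Y_+\in H^1_0(D_{3/4})$. Clearly $-\Delta Y\leq\mu+C\ell^{-4/3}$. Since $\partial_t\tu\geq0$ and $a\leq2$,
$$\partial_tY+\Delta w\leq64\left(\frac w\ell-a^{-3}\right)+8\leq64\,\frac w\ell\leq C\ell^{-4/3}w .$$
By (\ref{en}), $\partial_tY$ is bounded in $L^2$. By (\ref{supV}), $|\{\sup_tY>0\}|\leq C\ep$. Proposition \ref{pmax} gives $Y\leq o(1)$. As $t_1+\frac14<-\frac12$, this means that $V\leq o(1)$ in $Q_{1/2}$.

For the lower bound, apply (G4) in $D_{3/4}$ at each time to $Z=-V-\phi-\ep^{1/2}$. It satisfies $-\Delta Z\leq\tm+\Delta\phi\leq C\ell^{-4/3}$ and $|\{Z>0\}|\leq C\ep$. This proves (\ref{unif}).

\smallskip\noindent\emph{Step 4. The limit equation.}
Pass to a subsequence along which $\alpha$ converges and $\ell\to\bl$. Since $\tau\to0$, we have $\tw\to\bw$ in $C^2(\overline{B_1})$, uniformly in $t$, with $\bw$ as in Lemma \ref{llin}. By (\ref{en}) we may assume that the zero extensions of $\omega/\ep$, $\nabla\omega/\ep$, $D^2\omega/\ep$ and $\omega/(\ep\tw)$ converge weakly in $L^2$. Testing away from $\partial\Pi$ identifies the limits as the zero extensions of $\bo$, $\nabla\bo$, $D^2\bo$ and $\bo/\bw$, for a function $\bo$ whose norm in $L^2(-\frac12,0;H^2(\Pi\cap B_{1/2}))$ is at most $C$. The extension of $\omega/\ep$ is bounded in $L^2_tH^1(B_{1/2})$, so $\bo=0$ on $\partial\Pi$. Moreover $\partial_t\bar V=-\Delta\bo$ in $\Pi$.

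For $\chi\in C_c^\infty(B_{1/2})$, (\ref{Rm}) gives
$$\int_DV\Delta(\tw\chi)=-\langle\mu-\tm,\tw\chi\rangle=\frac13\int_D\tw^{2/3}\,\frac{\omega}{\tw}\,\chi-\frac13\int_D\chi\,dR .$$
The last term is $O(\ep^2)$ in $L^1_t$. Divide by $\ep$ and pass to the limit. For a.e.\ $t$ and all $\varphi=\bw\chi$ we get
\begin{equation}\label{limeq}
\int_\Pi\bar V\Delta\varphi=\int_\Pi m\bo\varphi .
\end{equation}
By odd reflection and mollification, such $\varphi$ are dense among the test functions of Lemma \ref{llin}. So (\ref{limeq}) holds for all of these, and $\bo$ satisfies (\ref{lin}). Let $\gamma$ be the value of $\bo/\bw$ at $(0,0)$. Lemma \ref{llin} gives a constant $C_1$, depending only on $\Omega$, with
\begin{equation}\label{hold}
|\gamma|\leq C_1,\qquad|\bo-\gamma\bw|\leq C_1\theta^{1/2}\bw\quad\text{in }(\Pi\cap B_{2\theta})\times(-\theta,0).
\end{equation}

\smallskip\noindent\emph{Step 5. The new excess.}
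Put $\hat\alpha=\alpha(1-\gamma\ep/3)$, so that $|\hat\alpha-\alpha|\leq C_1\ep$. Denote the corresponding model by $\hat u,\hat w,\hat\mu$ and its measure (\ref{H}) by $\hat H$, still in the variables of the old frame. Then
$$\hat w=(1+\gamma\ep+o(\ep))\tw,\qquad\hat\mu=(1-\gamma\ep/3+o(\ep))\tm,$$
where the error terms depend only on $t$ and are uniform. Let $\eta\in C_c^\infty(B_{2\theta})$, $0\leq\eta\leq1$, with $\eta=1$ on $B_\theta$. By (L1) and $\langle\nu,\eta w\rangle=0$,
$$\hat H(D_\theta)\leq\langle\hat\mu-\mu,\eta(w-\hat w)\rangle=\int_DV\Delta\left(\eta(w-\hat w)\right)+\int_D(\hat\mu-\tm)\eta(w-\hat w).$$

In passing from $r$ to $\theta r$, the numbers $\sigma$ and $\tau$ are multiplied by
$$\sigma_1=\frac{\theta r+d(x_0)}{r+d(x_0)}\in[\theta,1],\qquad\tau_1=\theta^4\sigma_1^{-4/3}\in[\theta^4,\theta].$$
We may assume that these factors converge, to $\bar\sigma$ and $\bar\tau$. Note that $\ell\leq C\sigma_1$ on $D_{2\theta}$. The new excess $\hat\ep$ is given by
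$$\hat\ep^2=\sigma_1^{-2/3}\theta^{-N}\tau_1^{-1}\int_{-\tau_1}^0\hat H(D_\theta)\,dt .$$
The strong convergence (\ref{strong}) and the weak convergences of Step 4 allow us to pass to the limit. Using (\ref{limeq}) with $\varphi=\eta(\bo-\gamma\bw)$, and then (\ref{hold}), we find
$$\limsup\,\ep^{-2}\int_{-\tau_1}^0\hat H(D_\theta)\,dt\leq\int_{-\bar\tau}^0\int_\Pi m\eta(\bo-\gamma\bw)^2\leq C_2\theta\,\bar\sigma^{2/3}\theta^N\bar\tau .$$
Here $C_2$ depends only on $\Omega$. We fix $\theta$ with $C_2\theta<\frac14$. Then $\hat\ep\leq\ep/2$ far along the subsequence.

\smallskip\noindent\emph{Step 6. Admissibility.}
By (\ref{H}), $\tw\mu\leq H+\frac32\tilde\rho^2$, and hence $\hat H(O)\leq CH(O)+C\ep=o(1)$ for a.e.\ $t>-\frac78$. Next let
$$\hat q=q_1+(\tu-\hat u)(0)-G\left((\tm-\hat\mu)(0)\right),$$
which is harmonic in $O$. We have $|\partial_t(\tu-\hat u)|=|\Delta(\tw-\hat w)|\leq C\ep$, and $|G(\tm-\hat\mu)|\leq C\ep$ by (G3). So (\ref{unif}) gives $u-\hat u-\hat q=V+O(\ep)=o(1)$ uniformly in $Q_{1/2}$. The change to the new frame multiplies these two small quantities by factors bounded in terms of $\theta$. Thus the new frame is admissible far along the subsequence. This contradicts the choice of the sequence.
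\end{proof}

We return to the original variables.

\begin{prop}\label{preg}
There are $\ep_1,C>0$ with the following property. Let $(u,\rho)$ be a weak solution and let $\tu$ be the model with shift $s$, where $|s|\leq\frac18$. Suppose that
$$\|u-\tu\|_{L^\infty(\Omega\times(1/4,1))}\leq\ep_1,\qquad\cH_s(\tfrac14)\leq\ep_1^2 .$$
Then in $\Omega\times(\frac12,1)$ the function $\rho$ is a positive smooth solution of (\ref{p1}), $\nu=0$, and
\begin{equation}\label{relerr}
|\rho/\tilde\rho-1|\leq C\,\cH_s(\tfrac14)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{rel}), $\cH_s$ is nonincreasing. We may assume $\cH_s(\frac14)>0$, since otherwise $\rho=\tilde\rho$. Fix $x_0\in\Omega$ and $t_0\in(\frac12,1)$, and let $\alpha_0=a(t_0)$, so that $\alpha_0^4\in[\frac32,\frac92]$. If $\ep_1$ is small, the frame with parameters $(r_1,\alpha_0)$ is admissible with $q=0$. Its excess is at most $\ep=C\cH_s(\frac14)^{1/2}\leq\ep_0$.

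Iterating Proposition \ref{pdecay}, we obtain admissible frames with parameters $(\theta^ir_1,\alpha_i)$ and excess at most $2^{-i}\ep$, where $|\alpha_{i+1}-\alpha_i|\leq2^{-i}C_1\ep$. For small $\ep_1$ all $\alpha_i$ stay in $[1,2]$. They converge to a number $\alpha_\infty$ with $|\alpha_\infty-\alpha_0|\leq2C_1\ep$.

Let $x_0$ range over a compact subset of $\Omega$. For large $i$, the cylinders of these frames are comparable to backward cylinders of radius $\theta^i$ and height $\theta^{4i}$. By (L1), $H\geq\frac12(\rho-\tilde\rho)^2$ for every model. So the mean of $|\rho-W(x_0)^{1/3}/\alpha_\infty|^2$ over the $i$-th cylinder is $O(4^{-i})$. By Campanato's criterion, $\rho$ is locally H\"older continuous in $\Omega\times(\frac12,1)$, and $\rho(x_0,t_0)=W(x_0)^{1/3}/\alpha_\infty$. The bound on $\alpha_\infty-\alpha_0$ does not depend on $x_0$, so (\ref{relerr}) follows. Since $w\geq cd$, (D3) forces $\nu=0$.

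Finally, $z=(-\Delta)^{-1}u$ satisfies $\partial_tz=\rho^3$ and $\Delta^2z=1/\rho$. Interior Schauder estimates for $\Delta^2$, applied to $z(t)$ and $z(t)-z(t')$, show that $D_x^4z$ is locally H\"older continuous in $(x,t)$. So $z$ is a classical solution of $\partial_tz=(\Delta^2z)^{-3}$. Its difference quotients solve equations $\partial_t\zeta+A\Delta^2\zeta=0$ with coefficients that are locally uniformly positive and H\"older continuous. Parabolic Schauder estimates and induction give $z\in C^\infty$. Then $\partial_t(1/\rho)=\Delta^2\rho^3$, which is (\ref{p1}).
\end{proof}

\section{Proof of Theorem \ref{t2}}

From now on $(u,\rho)$ is the solution in Theorem \ref{t1}, (H2) holds, and constants may depend on $\rho_0$. Taking $\eta=1$ in (\ref{rel}) and using $R\geq3H$, we get $\cH_0'\leq-\frac3{4t}\cH_0$. Together with (\ref{contr}) this gives
\begin{equation}\label{dec}
\cH_0(t)\leq Ct^{-3/4}\quad(t\geq1),\qquad\|u(t)-u_*(t)\|_2\leq\|u_0\|_2\quad(t\geq0).
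\end{equation}
By (L1), $E(u(t))=\frac12\|\rho(t)\|_2^2\leq Ct^{-1/2}$ for $t\geq1$. The same bound holds for $t<1$, where $E(u(t))$ is bounded. Hence (\ref{gf}) yields
\begin{equation}\label{ut}
\|\partial_tu(t)\|_2^2\leq\frac2tE(u(t/2))\leq Ct^{-3/2}\qquad\text{for a.e. }t>0.
\end{equation}
For $\Lambda\geq1$ the functions
$$u^\Lambda(x,t)=\Lambda^{-1/4}u(x,\Lambda t),\qquad\rho^\Lambda(x,t)=\Lambda^{1/4}\rho(x,\Lambda t)$$
form a weak solution. This scaling fixes $u_*$, and the relative energies transform by $\cH^\Lambda_{s/\Lambda}(t)=\Lambda^{1/2}\cH_s(\Lambda t)$.

\begin{prop}\label{pglob}
As $\Lambda\to\infty$, $u^\Lambda\to u_*$ in $L^\infty(\Omega\times(0,1))$.
\end{prop}

\begin{proof}
Let $V=u^\Lambda-u_*$. By (\ref{dec}) and (\ref{ut}), $\|V(t)\|_2\leq C\Lambda^{-1/4}$ and $\|\partial_tV(t)\|_2\leq Ct^{-3/4}$. Therefore
$$\io\sup_{0\leq t\leq1}V^2\,dx\leq\|V(0)\|_2^2+2\int_0^1\|V\|_2\|\partial_tV\|_2\,dt\leq C\Lambda^{-1/4}.$$
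Fix $\delta>0$. By (H2), $Y=V-\delta$ satisfies $Y(0)\leq0$ for large $\Lambda$. Also $-\Delta Y\leq\mu^\Lambda$ and $\partial_tY+\Delta w^\Lambda=-\partial_tu_*\leq0$. Proposition \ref{pmax} in $\Omega$ gives $V\leq\delta+o(1)$. Applying (G4) in $\Omega$ to $Z=-V-\delta$ gives $V\geq-\delta-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By (\ref{dec}), $\cH_0^\Lambda(\frac14)\leq C\Lambda^{-1/4}$. In view of Proposition \ref{pglob}, Proposition \ref{preg} applies to $u^\Lambda$ with $s=0$ for all large $\Lambda$. So there is $T$ such that, for $t>T$, $\rho$ is a smooth positive solution, $\nu=0$, and
\begin{equation}\label{first}
\sup_\Omega|\rho/\rho_*-1|\leq Ct^{-1/8}\leq\tfrac12 .
\end{equation}
Locally in time, $|\partial_t(1/\rho)|\leq C|\partial_t\rho|/d$. By Hardy's inequality, $\partial_t(1/\rho)\in L^2_{\rm loc}((T,\infty);H^{-1})$. Hence $\Delta\rho^3=-\partial_tu\in L^2_{\rm loc}((T,\infty);H^1_0)$. This proves (i).

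To prove (ii), we choose the best shift at each time. Let $J=\io W^{2/3}=\io U^2$, and let $\pi$ be the probability measure $J^{-1}W^{2/3}dx$. Set
$$b(t)=J^{-1}\io uU\,dx,\qquad s(t)=\tfrac14b(t)^4-t .$$
By (\ref{dec}), $b=(4t)^{1/4}+O(1)$ and $s(t)=O(t^{3/4})$. For a model with amplitude $a=(4(t+s))^{1/4}$ we have
$$\cH_s(t)=\tfrac12\|\rho(t)\|_2^2+J\left(a^{-3}b(t)-\tfrac32a^{-2}\right).$$
The derivative of this expression in $a$ vanishes at $a=b(t)$, that is, at $s=s(t)$. So the derivative of $\cF(t)=\cH_{s(t)}(t)$ is given by (\ref{rel}) with the shift frozen. With $v=b^3w/W$ and $\omega=b^{-3}W(v-1)$, we have for large $t$
$$\cF=Jb^{-2}\int h(v)\,d\pi,\qquad\cF'=-\|\Delta\omega\|_2^2-Jb^{-6}\int k(v)\,d\pi .$$
By (\ref{first}), $|v-1|\leq Ct^{-1/8}$. Since $\nu=0$,
$$Jb=\io\frac W\rho\,dx=Jb\int v^{-1/3}d\pi .$$
Hence
\begin{equation}\label{orth}
\int(v-1)\,d\pi=\int k(v)\,d\pi=O\Bigl(\int(v-1)^2d\pi\Bigr).
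\end{equation}
The definition of $\lambda_2$ gives
$$\|\Delta\omega\|_2^2\geq\lambda_2Jb^{-6}\left[\int(v-1)^2d\pi-\Bigl(\int(v-1)\,d\pi\Bigr)^2\right].$$
Combining these relations with (L5), we obtain
$$\cF'\leq-\frac{6\lambda_2+4-Ct^{-1/8}}{4t}\,\cF .$$
As $(6\lambda_2+4)/4=\frac12+2\kappa$, it follows that
\begin{equation}\label{F}
\cF(t)\leq Ct^{-1/2-2\kappa},\qquad\int(v-1)^2d\pi\leq Ct^{-2\kappa}.
\end{equation}

Next, $Jb'=-\io U\Delta w\,dx=\io W^{-1/3}w\,dx=Jb^{-3}\int v\,d\pi$. By (\ref{orth}) and (\ref{F}),
$$s'=b^3b'-1=\int(v-1)\,d\pi=O(t^{-2\kappa}).$$
Thus $s(t)$ has a limit $t_*$, and $|s(t)-t_*|\leq Ct^{1-2\kappa}$.

Finally, apply Proposition \ref{preg} to $u^\Lambda$ with the shift $s(\Lambda/4)/\Lambda$. This shift tends to $0$, so the first hypothesis holds by Proposition \ref{pglob}. The relative energy at time $\frac14$ equals $\Lambda^{1/2}\cF(\Lambda/4)\leq C\Lambda^{-2\kappa}$. Hence
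$$\left|\frac{\rho(x,t)}{\rho_*(x,t+s(\Lambda/4))}-1\right|\leq C\Lambda^{-\kappa}\qquad\text{for }x\in\Omega,\ \tfrac12\Lambda<t<\Lambda .$$
Replacing $s(\Lambda/4)$ by $t_*$ changes the quotient by $O(\Lambda^{-2\kappa})$. After increasing $T$ we obtain (\ref{rate}).
\end{proof}

\begin{rem}\label{rcounter}
Let $N\geq7$, $x_0\in\Omega$, and $\rho_0=|x-x_0|^4$. Then $1/\rho_0\in L^{2N/(N+2)}(\Omega)$, so (H1) holds. Near $x_0$ we have $u_0\geq c|x-x_0|^{-2}$, and therefore $z_0=(-\Delta)^{-1}u_0$ is unbounded. The function $z=(-\Delta)^{-1}u$ satisfies $\partial_tz=w\geq0$, so $z(t)$ is unbounded for every $t$. Suppose that $\rho(t)\geq cd^{1/3}$ at a time where (D3) holds. Then $\nu(t)=0$, and $u(t)$ is bounded by (G3). So $z(t)$ is bounded, a contradiction. Thus Theorem \ref{t2} fails under (H1) alone, even for polynomial initial slopes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKW} H. Al Hajj Shehadeh, R. V. Kohn and J. Weare, \emph{The evolution of a crystal surface: analysis of a one-dimensional step train connecting two facets in the ADL regime}, Physica D \textbf{240} (2011), 1771--1784.

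\bibitem{AG} G. Anzellotti and M. Giaquinta, \emph{Convex functionals and partial regularity}, Arch. Rational Mech. Anal. \textbf{102} (1988), 243--272.

\bibitem{AP} D. G. Aronson and L. A. Peletier, \emph{Large time behaviour of solutions of the porous medium equation in bounded domains}, J. Differential Equations \textbf{39} (1981), 378--412.

\bibitem{BNO} G. Bellettini, M. Novaga and G. Orlandi, \emph{Eventual regularity for the parabolic minimal surface equation}, arXiv:1401.6806.

\bibitem{B} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BCF} W. K. Burton, N. Cabrera and F. C. Frank, \emph{The growth of crystals and the equilibrium structure of their surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{243} (1951), 299--358.

\bibitem{E} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{95} (1986), 227--252.

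\bibitem{GLL} Y. Gao, J.-G. Liu and J. Lu, \emph{Weak solution of a continuum model for vicinal surface in the attachment-detachment-limited regime}, SIAM J. Math. Anal. \textbf{49} (2017); arXiv:1609.05853.

\bibitem{GLL2} Y. Gao, J.-G. Liu and X. Y. Lu, \emph{Gradient flow approach to an exponential thin film equation: global existence and latent singularity}, arXiv:1710.06995.

\bibitem{GLLX} Y. Gao, J.-G. Liu, X. Y. Lu and X. Xu, \emph{Maximal monotone operator theory and its applications to thin film equation in epitaxial growth on vicinal surface}, arXiv:1705.07033.

\bibitem{GPW} J. Giacomoni, S. Prashanth and G. Warnault, \emph{Biharmonic equation with singular nonlinearity}, arXiv:1511.03948.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GM} R. Granero-Belinch\'on and M. Magliocca, \emph{Global existence and decay to equilibrium for some crystal surface models}, arXiv:1804.09645.

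\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, New York, 1980.

\bibitem{LX} J.-G. Liu and X. Xu, \emph{Analytical validation of a continuum model for the evolution of a crystal surface in multiple space dimensions}, SIAM J. Math. Anal. \textbf{49} (2017); arXiv:1612.04269.

\bibitem{MN} D. Margetis and K. Nakamura, \emph{From crystal steps to continuum laws: behavior near large facets in one dimension}, Physica D \textbf{240} (2011), 1100--1110.

\bibitem{X} X. Xu, \emph{Special solutions to a fourth-order nonlinear parabolic equation in non-divergence form}, arXiv:1808.09393.

\end{thebibliography}

\end{document}
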